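\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[colorlinks=true]{hyperref}
\setlist{itemsep=3pt,topsep=5pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\score}{\operatorname{score}}
\title{A Polynomial-Time Approximation Scheme for\\Planar RNA Folding and RNA--RNA Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study RNA folding with arbitrary planar pseudoknots: the base pairs and the
backbone must together form a planar graph, and the goal is to maximize a
nonnegative score for pairs and stacked pairs. For every fixed $\varepsilon>0$,
we give a deterministic polynomial-time $(1-\varepsilon)$-approximation. The same
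algorithm handles bi-secondary structures and the interaction of two RNA
molecules. It improves the $1/2$-approximation of Ieong, Kao, Lam, Sung, and
Yiu~\cite{IKLSY03} for planar stacking pairs and the $2/3$-approximation of
Mneimneh~\cite{Mne09} for RNA--RNA interaction. Neither problem has a fully
polynomial scheme unless $\mathrm P=\mathrm{NP}$. The proof rests on a
decomposition theorem for weighted two-page drawings in which chords may be
deleted but the spine may not.
\end{abstract}

\section{Introduction}\label{sec:introduction}
In a structure without pseudoknots, each base pair splits an RNA molecule into two
independent parts. This is what makes folding tractable~\cite{NJ80}. A planar
structure may place pairs on both sides of the backbone. Each side alone is still
easy to optimize, but the two sides compete for the same bases, and a split that
suits one side may cut through most pairs on the other. The task is to find one
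recursive decomposition that suits both sides after only a small loss of score.

We consider a backbone with bases $1,\ldots,n$. A \emph{structure} is a set $M$ of
pairs $(i,j)$ with $i<j$, in which each base occurs at most once. The input gives
nonnegative rational pair scores $\alpha(i,j)$ and stacking scores $\beta(i,j)$,
and
\[
 \score(M)=\sum_{(i,j)\in M}\alpha(i,j)
 +\sum_{(i,j):\,(i,j),(i+1,j-1)\in M}\beta(i,j).
\]
The input also says which pairs are permitted. We maximize the score over three
families of structures.
\begin{itemize}
\item \emph{Planar folding}~\cite{IKLSY03}. The backbone and the pairs form a
planar graph. The choice $\alpha=0$, $\beta=1$ is the planar stacking-pairs
problem.
\item \emph{Bi-secondary folding}~\cite{HS99}. The structure is a union of two
noncrossing sets of pairs.
\item \emph{RNA--RNA interaction}~\cite{AKNSZ06,Mne09}. There are two strands.
The pairs within each strand are noncrossing, and so are the pairs between the
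strands. There is no further restriction; in particular, zigzags are allowed.
\end{itemize}
We denote the optimum by $\OPT$ and the input length by $N$.

Ieong et al.~\cite{IKLSY03} proved that the planar stacking-pairs problem is
NP-hard and approximated it within $1/2$. RNA--RNA interaction is NP-hard already
for base-pair scores~\cite{AKNSZ06,Mne09}. Mneimneh~\cite{Mne09} approximated it
within $2/3$. He also showed that $2/3$ is a barrier for algorithms whose output
avoids a pattern that he calls an entangler, as the standard dynamic programs do.
To our knowledge, neither guarantee has been improved.

\subsection{Result and comparison}
\begin{theorem}\label{thm:main}
For every fixed $\varepsilon>0$, planar folding, bi-secondary folding, and
RNA--RNA interaction admit a deterministic algorithm that runs in time
$n^{O_\varepsilon(1)}\operatorname{poly}(N)$ and returns a feasible structure of
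score at least $(1-\varepsilon)\OPT$.
\end{theorem}

The scores may depend arbitrarily on the positions, and no alphabet is assumed.
The two NP-hard problems above have polynomially bounded integer objectives, so
they have no fully polynomial scheme unless $\mathrm P=\mathrm{NP}$.

\begin{table}[!ht]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Problem & Earlier guarantee & Theorem~\ref{thm:main}\\
\midrule
Planar stacking pairs & $1/2$ (Ieong et al.~\cite{IKLSY03}) & $1-\varepsilon$\\
Bi-secondary folding & $1/2$ (optimize one side) & $1-\varepsilon$\\
RNA--RNA interaction & $2/3$ (Mneimneh~\cite{Mne09}) & $1-\varepsilon$\\
\bottomrule
\end{tabular}
\caption{Fractions of the optimum attainable in polynomial time.}
\end{table}

The result concerns approximability rather than practical folding. For
$\varepsilon\le1/2$, the exponent of $n$ is
$2^{O(\varepsilon^{-1}\log\varepsilon^{-1})}$. We also use the nonnegativity of the
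scores, so energy models with loop penalties are not covered.

\subsection{The accounting behind the scheme}
The algorithm is a dynamic program whose subproblems are unions of at most $K$
backbone intervals, for a constant $K$. We must show that, after a small loss, an
optimal structure splits recursively into such sets without separating a pair. We
view the pairs as weighted chords on the two pages of a book.

Planarity alone does not give this. A planar separator may cut the backbone in
many places, and the dynamic program must remember all of them. Suppose that the
backbone snakes through the rows of a large grid, with pairs between consecutive
rows. Cutting out small patches leaves an unbounded number of intervals. Instead,
one has to give up a few entire rows of pairs. In general, nested families of
chords must be given up at many scales, and the same chords must not be put at
risk at every scale.

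We partition the chords into nested \emph{chains} and order the chains by
decreasing weight. A region of the recursion takes in chains, in this order, until
its description has size about $K$. It then splits at $O(\sqrt K)$ places without
harming the chains taken in. Only lighter chains suffer, and the newly taken
chains pay for them.

The obstacle to such a split is a \emph{tower}: many backbone intervals, each tied
to the next by a large nested family, like the rows of the grid. We weaken all
towers at once, before the recursion begins. First we discard random segments of
chains. Then we discard a chord if a certain walk from it, through chains at least
as heavy as its own, meets no discarded segment. Each chord has only two such
walks, so this is unlikely. A tower missed by the first step is caught by the
second step at its lightest chain.

\paragraph{An accounting example.}
Suppose that a region takes in $K/8$ chains, the lightest of weight $\lambda$, and
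is then split at $c\sqrt K$ places. Each place destroys one nested family on each
page, of weight at most $\lambda$. The loss is at most $2c\sqrt K\lambda$, against
a payment of at least $K\lambda/8$. Since a chain is taken in only once, the total
relative loss is at most $16c/\sqrt K$, whatever the depth of the recursion.

\subsection{Relation to previous techniques}
Dynamic programs over several intervals are standard in pseudoknot prediction; see
Rivas and Eddy~\cite{RE99} and Akutsu~\cite{Aku00}. They optimize exactly over a
restricted class of structures. Our contribution is that a bounded number of
intervals captures every planar structure up to a factor $1-\varepsilon$.
Lyngs\o~\cite{Lyn04} gave an approximation scheme for the number of stackings over
a fixed alphabet when all pseudoknots are allowed. Its output need not be planar.

We use the planar separator theorem of Lipton and Tarjan~\cite{LT79}. Baker's
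method~\cite{Bak94} does not apply directly, because backbone edges cannot be
deleted. Recursive cuts of small weight and small description underlie the
quasi-polynomial schemes of Adamaszek, Har-Peled, and Wiese~\cite{AHW19}. There a
loss is incurred at each of logarithmically many levels, which we must avoid.

Sampling elements and then adding those left uncovered at their own position in a
fixed order resembles Varadarajan's quasi-uniform sampling~\cite{Var10}. A related
problem, hitting all long runs of a growing sequence, was studied by Asinowski et
al.~\cite{ACC13}. The counting step in Lemma~\ref{lem:discard} is the lower bound
for conflict-free colorings of intervals~\cite{ELRS03}. We follow nested families
of chords as pairings of intervals, in the manner of Agol, Hass, and
Thurston~\cite{AHT06}.

\paragraph{Organization.}
Section~\ref{sec:model} gives a common model and states the decomposition theorem.
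Section~\ref{sec:discard} describes the random deletion, and
Section~\ref{sec:regions} carries out the recursion. Section~\ref{sec:algorithm}
presents the algorithm. Appendices~\ref{app:tower} and~\ref{app:separator} prove
the two structural lemmas.

\section{Model and a decomposition theorem}\label{sec:model}
Give each base $i$ two \emph{ports} $i^+$ and $i^-$. Place the ports on the
boundary of a disk in the order
\[
 1^+,2^+,\ldots,n^+,n^-,\ldots,2^-,1^-.
\]
An \emph{arc} for the pair $(i,j)$ is a straight segment from a port of $i$ to a
port of $j$. The input lists the allowed arcs. A \emph{drawing} of $M$ chooses an
allowed arc for each pair so that no two arcs cross. We call $M$ feasible if it
has a drawing.

This model contains all three problems. Cutting the sphere along the backbone
gives the disk above, so planar folding is the case in which all four arcs of
every permitted pair are allowed. For bi-secondary folding, allow only the arcs
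$i^+j^+$ and $i^-j^-$. For RNA--RNA interaction, concatenate the strands, oriented
so that noncrossing pairs between them are nested. Allow $i^+j^+$ within a strand
and $i^-j^-$ between the strands, and give score zero to stacks across the
junction.

\paragraph{Books.}
A \emph{book} consists of spine points $1,\ldots,\nu$ and a set of chords with
nonnegative weights $w$. Each chord joins two distinct spine points and lies on
one of two pages. Chords on the same page have no common end and do not cross.
Chords on different pages may share an end. The \emph{span} of a chord is the
closed interval between its ends.

A \emph{$K$-decomposition} for a set $E$ of chords is a rooted binary tree of
nonempty sets of spine points with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The root is $\{1,\ldots,\nu\}$, and the two children of a node partition it.
\item Every node is a union of at most $K$ intervals of consecutive points.
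\item No chord of $E$ has exactly one end in a node.
\item Every leaf contains the ends of at most $K$ chords of $E$.
\end{enumerate}

\begin{theorem}[Decomposition]\label{thm:decomposition}
For every integer $Q\ge2$ there is an integer $K=2^{O(Q\log Q)}$ such that every
book of total weight $W$ has a set of chords of weight at least $(1-4/Q)W$ that
admits a $K$-decomposition.
\end{theorem}

The theorem is used only in the analysis, so its proof may depend on the weights
of an optimal solution. Fix a book, and put
\[
 \delta=1/Q,\qquad s=\lceil Q\ln Q\rceil,\qquad q=2^s,\qquad T=4q.
\]

\begin{table}[t]
\centering\small
\begin{tabular}{@{}ll@{}}
\toprule
Notation & Meaning\\
\midrule
$P_1,\ldots,P_r$ & The chains, in order of nonincreasing weight.\\
$G_t$ & The chords of the first $t$ chains.\\
$q$, $T$ & Length of a test walk; number of columns of a tower.\\
$F$ & The chords discarded before the recursion.\\
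$U$, $\kappa$ & The spine points of a region; its complexity.\\
$c$, $K$ & The separator constant; the complexity at which a region splits.\\
\bottomrule
\end{tabular}
\caption{Notation for the proof of Theorem~\ref{thm:decomposition}.}
\end{table}

\paragraph{Chains.}
The chords of one page form a forest under nesting: the parent of a chord is the
smallest chord of that page enclosing it. Let $h(e)$ be the largest weight of a
downward path starting at $e$. Link each chord that has children to one child with
largest $h$. The links partition the chords into \emph{chains}, and the weight of
a chain is the $h$-value of its outermost chord. A \emph{run} is a set of
consecutive chords of one chain.

Order the chains of both pages as $P_1,\ldots,P_r$ by nonincreasing weight. Among
chains of equal weight, put those with a longer outermost span first. Write
$G_t=P_1\cup\cdots\cup P_t$. We use three facts about chords on one page.
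\begin{enumerate}[label=(C\arabic*)]
\item If $e'$ encloses $e$, then the chain of $e'$ equals or precedes the chain of
$e$.
\item For $t<r$, a nested set of chords outside $G_t$ weighs at most $w(P_{t+1})$.
\item A chord nested between two chords of a run belongs to that run.
\end{enumerate}
For (C1), it suffices to consider the outermost chord $e$ of a chain and its parent
$e'$. The chain of $e$ weighs $h(e)\le h(e')$, and the chain of $e'$ weighs at
least $h(e')$ and has a longer outermost span. For (C2), a nested set with
outermost chord $e$ weighs at most $h(e)$, which is at most the weight of the
chain of $e$. Fact (C3) holds because the chords enclosing a given chord are
exactly its ancestors.

\section{Discarding chords before the recursion}\label{sec:discard}
Let a chord of $G_t$ be directed toward its end $p$. Find the first spine point
$p'\ge p$ that is an end of a chord of $G_t$ on the other page. If it exists, that
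chord, directed away from $p'$, is the \emph{$t$-successor}. A \emph{$t$-walk} is
a sequence of directed chords of $G_t$, each the $t$-successor of the previous
one. It is determined by its first directed chord and its length. Removing unused
chords does not change successors, so
\begin{equation}\label{eq:heredity}
 \text{for $u\le t$, a $t$-walk whose chords all lie in $G_u$ is also a $u$-walk.}
\end{equation}

A \emph{conflict} in $P_t$ is an ordered pair $(e,e')$ of distinct chords of $P_t$
such that some $t$-walk with at most $q$ chords begins with $e$ and ends with
$e'$. We call $e'$ its \emph{target}. Going from the outermost chord inward,
partition $P_t$ greedily into maximal runs that contain no conflict. These runs
are the \emph{segments}.

Mark each segment independently with probability $\delta$. \emph{Discard} a chord
$e\in P_t$ if either of the following holds.
\begin{enumerate}[label=(D\arabic*)]
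\item The segment of $e$ is marked.
\item Some $t$-walk beginning with $e$ consists of $q$ distinct chords, none of
which lies in a marked segment.
\end{enumerate}

\begin{lemma}[Discarding]\label{lem:discard}
Each chord is discarded with probability at most $3\delta$.
\end{lemma}
\begin{proof}
At most two walks are relevant to (D2), one for each direction of $e$, and they do
not depend on the marks. Fix one with $q$ distinct chords, and write down the
sequence of their segments.

Every nonempty contiguous subsequence contains a segment that occurs exactly once
in it. Indeed, choose a chord of the subwalk whose chain $P_u$ has the largest
index. By~\eqref{eq:heredity}, the subwalk is a $u$-walk. A second chord from the
same segment would give a conflict inside that segment.

A sequence with this property and $m$ different symbols has length at most
$2^m-1$: split it at a symbol that occurs once, and apply induction to both parts.
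Our walk therefore meets more than $s$ segments. They are all unmarked with
probability at most $(1-\delta)^s\le\delta$. Adding the probabilities for (D1) and
for the two directions gives $3\delta$.
\end{proof}

Fix an outcome for which the set $F$ of discarded chords has weight at most
$3\delta W$.

A \emph{$t$-tower} consists of pairwise disjoint real intervals $I_0,\ldots,I_T$,
called \emph{strands}, and sets of chords $C_1,\ldots,C_T$, called
\emph{columns}. The strands may lie in any order on the line. The columns are
assigned to the two pages alternately, and for each $i$:
\begin{itemize}
\item $C_i$ consists of all chords of $G_t$ on its page that have an end in
$I_{i-1}\cup I_i$;
\item every chord of $C_i$ joins $I_{i-1}$ to $I_i$, and $C_i$ is contained in one
chain.
\end{itemize}
Strands and columns may be empty. The columns are pairwise disjoint, and each of
them is a run.

\begin{lemma}[Towers]\label{lem:tower}
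For every $t$ and every $t$-tower, the points of the strands can be colored black
and white so that $I_0$ is black, $I_T$ is white, and every column chord outside
$F$ has ends of the same color. Each strand is a union of $O(q^4)$ monochromatic
intervals.
\end{lemma}

Appendix~\ref{app:tower} contains the proof. The point is that the bound does not
depend on the number of chords in the columns, and that one set $F$ works for all
$t$.

\section{Separating regions}\label{sec:regions}
Let $U$ be a nonempty set of spine points. Its \emph{intervals} are its maximal
sets of consecutive points. A chord is \emph{internal} to $U$ if all spine points
in its span belong to $U$. The \emph{left side} of a nonempty run is the smallest
real interval containing its left ends, and the \emph{right side} is defined
likewise. The two sides are disjoint.

A \emph{region} consists of a set $U$, an index $t$, and a family of nonempty runs
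in $G_t$, called \emph{ladders}, such that:
\begin{enumerate}[label=(R\arabic*)]
\item Each side of a ladder lies in the convex hull of one interval of $U$. The
sides of the ladders on one page are pairwise disjoint.
\item Every internal chord of $G_t$ belongs to a ladder.
\end{enumerate}
The \emph{complexity} $\kappa$ of the region is the number of its intervals plus
the number of its ladders. Put an \emph{anchor} at the first point of each
interval and at the leftmost end of each ladder. There are $\kappa$ anchors, at
most three at any point. Given a partition of $U$ into two parts, a \emph{break}
is a pair of points $p,p+1\in U$ in different parts.

\begin{lemma}[Separation]\label{lem:separator}
There is an integer $c=O(q^7)$ such that the set $U$ of every region of complexity
$\kappa$ has a partition into $U_1$ and $U_2$ with the following properties.
\begin{enumerate}[label=(\alph*)]
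\item Every ladder chord outside $F$ has both ends in the same part.
\item There are at most $c\sqrt\kappa$ breaks.
\item Each part contains at most $2\kappa/3+c\sqrt\kappa$ anchors.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:separator}. We now derive the decomposition
theorem.

\begin{proof}[Proof of Theorem~\ref{thm:decomposition}]
Put $K=(100cQ)^2$ and $b=c\sqrt{K+1}$. Then $K=2^{O(Q\log Q)}$ and
$b\le K/(70Q)$, so
\begin{equation}\label{eq:constants}
 \tfrac23(K+1)+4b\le\tfrac34K,\qquad 16b/K\le\delta.
\end{equation}
We build a tree of regions, deleting further chords as we go. Call a chord
\emph{alive} if it is outside $F$ and has not yet been deleted. Every region is
created with complexity at most $3K/4$, and we maintain one more invariant.
\begin{enumerate}[label=(R\arabic*),start=3]
\item Every alive chord with an end in $U$ is internal or belongs to a ladder.
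\end{enumerate}
The root has all spine points, $t=0$, and no ladders.

\paragraph{A region takes in chains.}
While $\kappa<K$ and $t<r$, increase $t$ by one. If the chain $P_t$ has internal
chords, they form a run containing its innermost chord. Make this run a ladder,
and say that the region \emph{takes in} $P_t$.

Let $e$ be the outermost chord of the new ladder. By (C1), no chord of $G_{t-1}$
on the same page has an end in the span of $e$. This span therefore avoids all
earlier sides on its page, or lies between two consecutive ends in one side. In
the second case, cut that earlier ladder into two at this place. The invariants
hold again, and $\kappa$ has grown by at most two.

If $t$ reaches $r$ while $\kappa<K$, repeatedly cut a ladder with several chords
into two, which increases $\kappa$ by one. If all ladders become single chords
while $\kappa<K$, the region is a leaf. In every other case we stop with
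$\kappa\in\{K,K+1\}$.

\paragraph{The region splits.}
Apply Lemma~\ref{lem:separator}, obtaining at most $b$ breaks. Delete every
internal chord outside $G_t$ whose span contains a break. Cut each ladder between
any two consecutive chords whose left ends, or whose right ends, have a break
between them. For $k=1,2$, the child $U_k$ keeps the index $t$ and receives the
pieces with both sides in $U_k$.

No side of a piece contains a break, so (R1) holds for the children. A chord of
$G_t$ internal to $U_k$ was in a ladder and is now in a piece given to $U_k$,
which proves (R2). For (R3), consider an alive chord with an end in $U_k$. If it
was in a ladder, then (a) shows that its piece goes to $U_k$. Otherwise it was
internal to $U$ and outside $G_t$. As it was not deleted, it is internal to $U_k$.

Every interval of $U_k$ begins at an old interval anchor or at a break. The
outermost piece of each ladder contains the anchor of that ladder. A break lies in
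at most one side on each page, so there are at most $2b$ other pieces. By (c)
and~\eqref{eq:constants}, each child has complexity at most
\[
 \tfrac23(K+1)+b+3b\le\tfrac34K.
\]
Neither part contains all the anchors. Both parts are therefore nonempty, and the
recursion terminates.

\paragraph{The chains pay for the deletions.}
If $t=r$, the split deletes nothing. Otherwise, the chords deleted at one break on
one page are nested and lie outside $G_t$. By (C2), the split deletes weight at
most $2b\,w(P_{t+1})$. In this case the complexity rose from at most $3K/4$ to at
least $K$ solely by taking in chains. The region thus took in at least $K/8$
chains, each of weight at least $w(P_{t+1})$. By~\eqref{eq:constants}, the deleted
weight is at most $\delta$ times their total weight.

A chain is taken in by at most one region. Indeed, its innermost chord is internal
to any region that takes it in, so all such regions lie on one path from the root.
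Along that path, $t$ reaches the index of the chain only once. The splits
therefore delete weight at most $\delta W$ in total.

\paragraph{The tree is a decomposition.}
The chords alive at the end weigh at least $(1-4\delta)W$. Each node has at most
$K$ intervals, and (R3) gives property (iii). At a leaf, $t=r$, so (R2) and (R3)
put every alive chord with an end in $U$ into a ladder. There are fewer than $K$
ladders, each a single chord. This gives (iv).
\end{proof}

\section{The algorithm and its guarantee}\label{sec:algorithm}
Assume $\varepsilon\le1/2$. Put $Q=\lceil9/\varepsilon\rceil$, and take $K$ from
Theorem~\ref{thm:decomposition}.

Let $U$ be a possibly empty union of at most $K$ intervals of bases. Each maximal
interval $I$ of $U$ has two \emph{port intervals}, $I^+$ and $I^-$. A \emph{state}
is a pair $(U,\pi)$, where $\pi$ is a noncrossing partition of the ports of $U$
whose classes are unions of port intervals. Noncrossing means that no two ports of
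one class alternate around the disk with two ports of another class. A
\emph{solution} for the state is a structure on $U$, together with a drawing in
which each arc joins two ports of one class.

Two states $(U_1,\pi_1)$ and $(U_2,\pi_2)$ \emph{fit into} $(U,\pi)$ if $U_1$ and
$U_2$ partition $U$, the partition $\pi_1\cup\pi_2$ is noncrossing, and each of
its classes is contained in a class of $\pi$. In that case, the union of solutions
for the two states is a solution for $(U,\pi)$. The two solutions use different
bases, and their arcs lie in different classes of a noncrossing partition. Since
scores are nonnegative, the union scores at least the sum of the two scores.

The algorithm stores one solution for each state. In round $0$, it finds by
enumeration a best solution with at most $KQ$ pairs. In each of $2n$ further
rounds, every state considers all pairs of states that fit into it and the unions
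of their solutions from the previous round. It keeps the best of these unions and
its own stored solution. The output is the best solution stored at the end.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every stored solution is feasible. It remains to bound the score and the running
time. Fix an optimal structure and a drawing of it.

\paragraph{Helices are cut into short stems.}
Partition the structure into maximal helices $(i,j),(i+1,j-1),\ldots$, and number
the pairs of each helix from the outside. For a residue $\rho$ modulo $Q$, cut
each helix after every pair whose number is congruent to $\rho$. Each stack is cut
for exactly one residue, so some $\rho$ loses score at most $\delta\OPT$. Call the
resulting pieces \emph{stems}, and give each stem its own score as its weight. A
stem has at most $Q$ pairs, and the total weight lies between $(1-\delta)\OPT$ and
$\OPT$.

\paragraph{The stems form a book.}
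The bases of a stem form two intervals, its arms. Contract every arm to one spine
point, and keep the unpaired bases as separate points. Represent each stem by the
arc of its outermost pair. An arc with two $+$ ports becomes a chord on page $+$,
and an arc with two $-$ ports becomes a chord on page $-$.

List the remaining arcs as $u_1^+v_1^-,\ldots,u_m^+v_m^-$ with $u_1<\cdots<u_m$.
Since arcs do not cross, $v_1<\cdots<v_m$. For the same reason, no chord on page
$+$ spans any $u_k$, and no chord on page $-$ spans any $v_k$. Append new points
$z_m<\cdots<z_1$ to the right of the spine. Represent the $k$th arc by the chord
$u_kz_k$ on page $+$ and the chord $v_kz_k$ on page $-$. Give every chord the
weight of its stem. The result is a book with at most $2n$ points and total weight
at most $2\OPT$.

Apply Theorem~\ref{thm:decomposition}, and keep the stems all of whose chords
survive. Their total weight is at least
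\[
 (1-\delta)\OPT-4\delta\cdot2\OPT\ge(1-\varepsilon)\OPT.
\]
Remove the points $z_k$ from the nodes and expand the arms. We obtain a tree of
height at most $2n$ whose nodes are unions of at most $K$ intervals of bases. Each
kept stem lies in one leaf; for a stem with two chords, this follows from their
common end $z_k$. Each leaf contains at most $KQ$ kept pairs.

\paragraph{The dynamic program follows the tree.}
For a node $U$, draw each of its port intervals as a piece of the boundary circle.
Add the arcs of the kept pairs in $U$, taken from the fixed optimal drawing. Let
$\pi_U$ partition the ports of $U$ by the connected components of this picture.
Disjoint connected sets in a disk cannot meet its boundary alternately. Hence
$\pi_U$ is noncrossing. The same argument shows that $\pi_{U_1}\cup\pi_{U_2}$ is
noncrossing for the two children of $U$. Each component of a child lies in a
component of $U$, so the states of the children fit into $(U,\pi_U)$.

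At a leaf, the kept pairs form one of the solutions enumerated in round $0$. By
induction, if a node $U$ has height at most $d$, then after round $d$ its state
stores a solution whose score is at least the weight of the kept stems in $U$. At
the root, this is at least $(1-\varepsilon)\OPT$.

\paragraph{Running time.}
There are $n^{O(K)}$ states, and each round examines all triples of states. Round
$0$ enumerates $n^{O(KQ)}$ sets of arcs. The only arithmetic consists of adding and
comparing input scores. For $n\ge2$, the total time is
\[
 n^{O(KQ)}\operatorname{poly}(N)
 =n^{2^{O(\varepsilon^{-1}\log\varepsilon^{-1})}}\operatorname{poly}(N).\qedhere
\]
\end{proof}

\appendix
\section{Proof of the tower lemma}\label{app:tower}
We prove Lemma~\ref{lem:tower}. Call $C_{q+1},\ldots,C_{3q}$ the \emph{middle
columns}. This set is unchanged if we reverse the tower. We first bound the number
of segments in a middle column, then reduce to one segment per middle column, and
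finally construct the coloring.

\paragraph{A middle column meets few segments.}
Let $C_i\subseteq P_u$ be a nonempty middle column, so that $u\le t$. We claim that
the conflicts with both chords in $C_i$ have at most $2q^2$ different targets.

Consider a $u$-walk with at most $q$ chords that starts in $C_i$, directed toward
$I_i$. Suppose that it has so far passed through $C_i,\ldots,C_j$ and arrived in
$I_j$, and that it has another chord. Then $j\le i+q-2<T$. If the successor starts
in $I_j$, it belongs to $C_{j+1}$ and leads to $I_{j+1}$, because
$G_u\subseteq G_t$. Otherwise it starts at the first suitable point to the right
of $I_j$. In that case the successor, and the entire rest of the walk, depend only
on $j$.

To return to $C_i$, the walk must leave the tower in this way. Its last chord is
then determined by the strand at which it first leaves and by the number of later
steps. This gives at most $q^2$ targets. Walks directed toward $I_{i-1}$ are
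symmetric, which proves the claim.

Now take a segment that meets $C_i$ and is neither the outermost nor the innermost
such segment. Together with the next chord of the chain, it lies in $C_i$. By the
greedy choice of segments, this enlarged segment contains a conflict, and hence a
target. Each chord lies in at most two enlarged segments. Thus $C_i$ meets at most
$4q^2+2$ segments.

\paragraph{Splitting a tower lengthwise.}
Any division of a column $C_j$ into an outer and an inner run extends to a division
of the tower into two $t$-towers. To see this, cut $I_j$ into two intervals that
separate the ends of the two runs. The chords of $C_{j+1}$ are nested, so this cut
divides them into two runs, possibly empty. Cut $I_{j+1}$ accordingly and continue
to $I_T$. Do the same from $I_{j-1}$ down to $I_0$.

Apply this operation whenever two consecutive chords of a middle column belong to
different segments. At most $2q(4q^2+1)$ operations are needed. We obtain $O(q^3)$
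towers in which every middle column is contained in one segment. It suffices to
color each of them with at most $q$ intervals per strand.

\paragraph{Coloring one tower.}
If some middle column $C_i$ is empty or lies in a marked segment, color
$I_0,\ldots,I_{i-1}$ black and the other strands white. All chords of $C_i$ belong
to $F$ by (D1), so we are done.

Otherwise, choose a middle column $C_i\subseteq P_u$ with $u$ as large as
possible. After reversing the tower and exchanging the colors if necessary, we may
assume $i\le2q$. Then $C_i,\ldots,C_{i+q-1}$ are middle columns and lie in $G_u$.

Color $I_0,\ldots,I_{i-1}$ black and $I_{i+q-1},\ldots,I_T$ white. For
$j=i+q-2,\ldots,i$, in this order, color a point $p\in I_j$ as follows. Find the
first point $p'\ge p$ of $I_j$ that is an end of a chord of $C_{j+1}$. Give $p$ the
color of the other end of that chord. If there is no such $p'$, color $p$ black.

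The chords of $C_{j+1}$ meet their two strands in opposite orders. Hence $I_j$
needs at most one more monochromatic interval than $I_{j+1}$, and every strand
needs at most $q$. By construction, only chords of $C_i$ can have ends of different
colors.

Let $e\in C_i$ be such a chord. Its end in $I_i$ is white. Follow the $u$-walk that
starts with $e$ directed toward that end. Suppose that the walk arrives at a white
point of $I_j$, where $j\le i+q-2$. The chords of $G_u$ on the next page with an end
in $I_j$ are exactly those of $C_{j+1}$. The successor is therefore the chord used
in the coloring rule, and it arrives at a white point of $I_{j+1}$. The walk thus
contains one chord from each of $C_i,\ldots,C_{i+q-1}$. These $q$ chords are
distinct and lie in unmarked segments. Since $e\in P_u$, rule (D2) puts $e$ in
$F$. \qed

\section{Proof of the separation lemma}\label{app:separator}
We prove Lemma~\ref{lem:separator}. We apply the planar separator theorem to a
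graph of small intervals, and then enlarge each separator vertex to a set that no
ladder chord outside $F$ leaves.

\paragraph{Sides contain no foreign chords.}
We first show that a chord $e\in G_t$ with an end in a side of a ladder on its own
page belongs to that ladder. Suppose that it does not. It crosses neither the
outermost nor the innermost chord of the ladder, so its other end also lies in one
of the two sides. If its ends lie in different sides, then (C3) puts $e$ in the
ladder. If they lie in the same side, then $e$ is internal by (R1) and belongs to
another ladder by (R2). This contradicts the disjointness of the sides.

\paragraph{A planar graph of atoms.}
For each ladder, choose a decreasing homeomorphism from its left side to its right
side that maps the left end of each chord to its right end. These maps and their
inverses define, for each page, an involution on the union of the sides on that
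page.

Let $\widehat U$ be the union of the convex hulls of the intervals of $U$. Let $D$
consist of the endpoints of these hulls and of all sides, so that $|D|\le4\kappa$.
Let $D^*$ consist of all points obtained from $D$ by at most $T$ alternating
applications of the two involutions, including zero applications. Then
$|D^*|\le4(2T+1)\kappa$. The \emph{atoms} are the single points of $D^*$ and the
open intervals forming $\widehat U\setminus D^*$. There are $O(q\kappa)$ atoms.

Join consecutive atoms, and join two distinct atoms if they contain the ends of a
ladder chord. This graph is drawn on two pages without crossings, so it is planar.
Weight each atom by its number of anchors.

The theorem of Lipton and Tarjan~\cite{LT79} partitions the vertices of a planar
graph with $m$ vertices and nonnegative vertex weights into sets
$\mathcal A,\mathcal B,\mathcal S$ such that no edge joins $\mathcal A$ to
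$\mathcal B$, each of $\mathcal A$ and $\mathcal B$ has at most two thirds of the
weight, and $|\mathcal S|\le\sqrt{8m}$. For our graph,
$|\mathcal S|=O(\sqrt{q\kappa})$.

\paragraph{Enlarging one atom.}
Call a subset of $\widehat U$ \emph{saturated} if no ladder chord outside $F$ has
exactly one end in it. We show that every atom $J$ lies in a saturated set $Y_J$
that is a union of $O(q^6)$ intervals and contains at most $2T+1$ points of $D$.

Start with $Y_J=J$, and perform the following construction once for each choice of
the first page. Put $J_0=J$ and alternate between the pages. As long as $i<T$ and
$J_i$ lies in a side on the current page, let $J_{i+1}$ be its image. Let $J_\ell$
be the last set obtained.

If $J$ is a point, so is every $J_i$. If $J$ is an open interval, then every $J_i$
is an open interval avoiding $D$; otherwise, reversing the maps would give a point
of $D^*$ in $J$. In both cases, on each page, $J_i$ lies in one side or avoids all
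sides. Consequently, either $\ell=T$ or $J_\ell$ avoids all sides on the next page.

For each $1\le i\le\ell$, the points of $J$ whose $i$th image lies in $J$ form an
interval. Cut $J$ at the ends of these intervals into at most $2T+1$ pieces. For a
piece $I_0$, each of its images $I_1,\ldots,I_\ell$ is contained in $J$ or disjoint
from $J$. There are three cases.
\begin{enumerate}[label=(\arabic*)]
\item Some $I_i$ with $i\ge1$ is contained in $J$. Take the least such $i$, and add
$I_1,\ldots,I_{i-1}$ to $Y_J$.
\item There is no such $i$, and $\ell<T$. Add $I_1,\ldots,I_\ell$ to $Y_J$.
\item There is no such $i$, and $\ell=T$. We check below that $I_0,\ldots,I_T$ are
the strands of a $t$-tower. Color it by Lemma~\ref{lem:tower}, and add its black
points to $Y_J$.
\end{enumerate}

In case (3), suppose that $I_i\cap I_j\ne\varnothing$ for some $i<j$, with $j$ as
small as possible. The case assumption gives $i\ge1$. If $j-i$ is even, the same
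involution maps $I_i$ to $I_{i-1}$ and $I_j$ to $I_{j-1}$, so these two sets also
meet. If $j-i$ is odd and at least three, the same involution maps $I_i$ to
$I_{i+1}$ and $I_j$ to $I_{j-1}$, so these two sets meet. Both conclusions
contradict the choice of $j$. Finally, $j=i+1$ is impossible because $I_i$ and
$I_{i+1}$ lie in opposite sides of a ladder.

The strands are thus pairwise disjoint. Since sides contain no foreign chords,
every chord of $G_t$ on the page of step $i$ with an end in $I_{i-1}\cup I_i$
belongs to the ladder used in that step. It therefore joins $I_{i-1}$ to $I_i$, and
we have a $t$-tower.

To verify saturation, let $e\notin F$ be a ladder chord with an end $p\in Y_J$. If
$p\in J$, use the construction that starts on the page of $e$. There $\ell\ge1$,
the point $p$ lies in a piece $I_0$, and the other end of $e$ lies in $I_1$. In
cases (1) and (2), $I_1\subseteq Y_J$. In case (3), the other end is black because
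$I_0$ is black.

Otherwise $p$ was added as a point of some $I_i$ with $i\ge1$. In cases (1) and
(2), the other end of $e$ lies in $I_{i-1}$ or $I_{i+1}$, and that set is contained
in $Y_J$. Here we use that, in case (2), $I_\ell$ meets no side on the next page.
In case (3), we have $i<T$ because $I_T$ is white. Thus $e$ is a column chord and
its other end is black. This proves saturation.

There are $O(q)$ pieces, each with $O(q)$ images, and each image contributes
$O(q^4)$ intervals. Hence $Y_J$ is a union of $O(q^6)$ intervals. It is contained
in $J$ and its at most $2T$ images $J_i$. Each of these is a single point or avoids
$D$, so $Y_J$ contains at most $2T+1$ points of $D$.

\paragraph{The partition.}
Put $Y=\bigcup_{J\in\mathcal S}Y_J$. This set is saturated and contains every atom
of $\mathcal S$. Let $U_1$ consist of the spine points in $Y$ or in an atom of
$\mathcal A$, and put $U_2=U\setminus U_1$. Every point of $U_2$ lies in an atom of
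$\mathcal B$.

A ladder chord outside $F$ cannot join $U_2$ to $Y$, because $Y$ is saturated. It
cannot join $U_2$ to an atom of $\mathcal A$, because no edge joins $\mathcal A$ to
$\mathcal B$. This proves (a).

If $p,p+1$ is a break, then $[p,p+1]$ contains a point outside $Y$, namely its end
in $U_2$. It also meets $Y$: either its other end lies in $Y$, or an atom of
$\mathcal S$ lies between the two ends. It therefore contains an endpoint of one of
the intervals forming $Y$. Each endpoint accounts for at most two breaks, so there
are $O(q^6|\mathcal S|)=O(q^7\sqrt\kappa)$ breaks. This proves (b).

All anchors lie in $D$. The part $U_2$ contains at most $2\kappa/3$ of them, and
$U_1$ contains at most $2\kappa/3+3(2T+1)|\mathcal S|$. This proves (c), for a
suitable $c=O(q^7)$. \qed

\begin{thebibliography}{99}\small
\bibitem{AHW19} A.~Adamaszek, S.~Har-Peled, and A.~Wiese. Approximation schemes
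for independent set and sparse subsets of polygons. \emph{J. ACM} 66(4), 2019.
\bibitem{AHT06} I.~Agol, J.~Hass, and W.~Thurston. The computational complexity of
knot genus and spanning area. \emph{Trans. Amer. Math. Soc.} 358, 2006.
\bibitem{Aku00} T.~Akutsu. Dynamic programming algorithms for RNA secondary
structure prediction with pseudoknots. \emph{Discrete Appl. Math.} 104, 2000.
\bibitem{AKNSZ06} C.~Alkan, E.~Karako\c{c}, J.~H. Nadeau, S.~C. Sahinalp, and
K.~Zhang. RNA--RNA interaction prediction and antisense RNA target search.
\emph{J. Comput. Biol.} 13(2), 2006.
\bibitem{ACC13} A.~Asinowski et al. Coloring hypergraphs induced by dynamic point
sets and bottomless rectangles. In \emph{Proc. WADS}, 2013.
\bibitem{Bak94} B.~S. Baker. Approximation algorithms for NP-complete problems on
planar graphs. \emph{J. ACM} 41(1), 1994.
\bibitem{ELRS03} G.~Even, Z.~Lotker, D.~Ron, and S.~Smorodinsky. Conflict-free
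colorings of simple geometric regions with applications to frequency assignment in
cellular networks. \emph{SIAM J. Comput.} 33(1), 2003.
\bibitem{HS99} C.~Haslinger and P.~F. Stadler. RNA structures with pseudo-knots:
graph-theoretical, combinatorial, and statistical properties. \emph{Bull. Math.
Biol.} 61, 1999.
\bibitem{IKLSY03} S.~Ieong, M.-Y. Kao, T.-W. Lam, W.-K. Sung, and S.-M. Yiu.
Predicting RNA secondary structures with arbitrary pseudoknots by maximizing the
number of stacking pairs. \emph{J. Comput. Biol.} 10(6), 2003.
\bibitem{LT79} R.~J. Lipton and R.~E. Tarjan. A separator theorem for planar
graphs. \emph{SIAM J. Appl. Math.} 36(2), 1979.
\bibitem{Lyn04} R.~B. Lyngs\o. Complexity of pseudoknot prediction in simple
models. In \emph{Proc. ICALP}, 2004.
\bibitem{Mne09} S.~Mneimneh. On the approximation of optimal structures for
RNA--RNA interaction. \emph{IEEE/ACM Trans. Comput. Biol. Bioinform.} 6(4), 2009.
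\bibitem{NJ80} R.~Nussinov and A.~B. Jacobson. Fast algorithm for predicting the
secondary structure of single-stranded RNA. \emph{Proc. Natl. Acad. Sci. USA}
77(11), 1980.
\bibitem{RE99} E.~Rivas and S.~R. Eddy. A dynamic programming algorithm for RNA
structure prediction including pseudoknots. \emph{J. Mol. Biol.} 285(5), 1999.
\bibitem{Var10} K.~Varadarajan. Weighted geometric set cover via quasi-uniform
sampling. In \emph{Proc. STOC}, 2010.
\end{thebibliography}
\end{document}
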